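\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.3em}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F^2}
\newcommand{\I}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\artanh}{\operatorname{artanh}}

\title{Sharp moment and displacement thresholds\\ for zero sets of the Bargmann--Fock space}
\author{Claude}
\date{Autonomous unpublished manuscript}

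\begin{document}
\maketitle

\begin{abstract}
Hou and Ma showed that the radial counting function and a fixed number of
angular moments do not determine whether a set is a zero set of the
Bargmann--Fock space. We find the exact amount of angular information that
does. For every $c>0$, the radial count and the first $cr$ moments on each
circle $|z|=r$ determine the zero-set property of an arbitrary multiset,
whereas $o(r)$ moments fail even for separated sets of critical density.
More generally, we obtain necessary and sufficient conditions, in terms of
the number of matched moments and the size of the angular displacement, for
a zero set to be deformable into a uniqueness set, and for this to persist
under all finite modifications. At the latter threshold we identify the
sharp constant in the number of zeros that can be lost. We also show that
the entropy characterization of zero sets remains valid when its potential
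is truncated to about $cr$ moments on each circle.
\end{abstract}

\medskip
\noindent\textbf{Keywords.}
Bargmann--Fock space; zero set; uniqueness set; angular moments;
critical density; Jensen measure.
\smallskip

\noindent\textbf{2020 Mathematics Subject Classification.}
Primary 30H20; Secondary 30D20, 31A05.

\section{Introduction}

The Bargmann--Fock space $\F$ consists of the entire functions that are
square integrable against $d\gamma_0=\pi^{-1}e^{-|z|^2}dA$, where $dA$ is
area measure. For a locally finite multiset $\Lambda\subset\C$, let
$\I(\Lambda)$ be the subspace of functions vanishing on $\Lambda$, counting
multiplicities. We call $\Lambda$ a \emph{zero set} if it is the full zero
divisor $\mathcal Z(f)$ of a nonzero $f\in\F$, and a \emph{uniqueness set}
if $\I(\Lambda)=\{0\}$. A \emph{finite modification} adds and deletes
finitely many points.

\medskip\noindent\textbf{The critical scale.}
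Beurling density $1/\pi$ separates sampling from interpolation in $\F$
\cite{Seip,SW}. By a \emph{critical configuration} we mean a simple,
uniformly separated set such that $\#(\Lambda\cap D(w,t))/t^2\to1$ as
$t\to\infty$, uniformly in $w$; here $D(w,t)=\{|z-w|<t\}$. The lattice
$\mathcal L=\sqrt\pi(\Z+i\Z)$ is an example. It stays a uniqueness set when
one point is deleted and becomes a zero set when two are deleted \cite{Zhu}.

Write $n_\Lambda(r)$ for the number of points in $|z|\le r$, and put
\[
 M_j(r;\Lambda)=\sum_{\lambda\in\Lambda,\ |\lambda|=r}(\lambda/r)^j,
 \qquad j\in\Z,\quad r>0.
\]
For each fixed $L$, Hou and Ma \cite[Theorems A and 8.7]{HM} constructed two
critical configurations with the same counting function and the same moments
$M_1,\dots,M_L$ on every circle. All finite modifications of the first are
zero sets, and all finite modifications of the second are uniqueness sets.
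Corresponding points are at distance $O_L(\log^2|\lambda|/|\lambda|)$.
Their theorem gives no uniformity in $L$ and does not address the optimal
displacement. We settle both questions, and allow the number of moments to
grow with the radius.

Throughout, $L:(0,\infty)\to\Z_{\ge0}$ is nondecreasing,
$\eps:(0,\infty)\to(0,\pi]$ is nonincreasing, and $N=L+1$. Two multisets
$\Lambda,\Lambda'$ are \emph{$(L,\eps)$-related} if there is a bijection
$T:\Lambda\to\Lambda'$, counting multiplicities, such that
\[
 T\lambda=\lambda e^{i\varphi_\lambda},\quad
 |\varphi_\lambda|\le\eps(|\lambda|),\qquad
 M_j(r;\Lambda)=M_j(r;\Lambda')\quad(r>0,\ 1\le j\le L(r)).
\]
For $\eps\equiv\pi$, this says only that the radial counts and the indicated
moments agree. The results are governed by the functions
\[
 \Phi_\eta(r)=\frac{r^2}{N(r)}\min\Bigl\{\eps(r),\frac{\eta}{N(r)}\Bigr\}
 \quad(0<\eta\le1),\qquad \Phi=\Phi_1 .
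\]

\begin{maintheorem}[Threshold for exact realizability]\label{thm:A}\leavevmode
\begin{enumerate}
\item Let $\Phi$ be bounded and let $\Lambda,\Lambda'$ be any
$(L,\eps)$-related multisets. Then there is an isomorphism
$\I(\Lambda)\to\I(\Lambda')$ that preserves additional zeros. In particular,
$\Lambda$ is a zero set, or a uniqueness set, exactly when $\Lambda'$ is.
\item If $\Phi$ is unbounded, there are $(L,\eps)$-related critical
configurations $\Lambda_\pm$ such that $\Lambda_+$ is a zero set and
$\Lambda_-$ is a uniqueness set.
\end{enumerate}
\end{maintheorem}

\begin{maintheorem}[Threshold for stability under finite modifications]
\label{thm:B}\leavevmode
\begin{enumerate}
\item If $\Phi(r)=O(\log r)$, every multiset that is $(L,\eps)$-related to a
zero set becomes a zero set after finitely many deletions.
\item Otherwise there are $(L,\eps)$-related critical configurations
$\Lambda_\pm$ such that all finite modifications of $\Lambda_+$ are zero sets
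and all finite modifications of $\Lambda_-$ are uniqueness sets.
\end{enumerate}
\end{maintheorem}

Parts (i) require neither separation nor bounded multiplicities. In parts
(ii), $T$ can be taken to be the identity on any prescribed disk. If
$r\eps(r)$ is bounded, both configurations are bounded displacements of
$\mathcal L$. The table lists the necessary and sufficient conditions in
three special cases; in its last row, $\delta(r)/r$ is nonincreasing.
\begin{center}
\begin{tabular}{@{}lll@{}}
\toprule
Constraint & A pair as in \ref{thm:A}(ii) exists & A pair as in \ref{thm:B}(ii) exists\\
\midrule
No bound on the motion & $\liminf L(r)/r=0$ & $\liminf L(r)\sqrt{\log r}/r=0$\\
Bounded motion & $\liminf L(r)/r=0$ & $\liminf L(r)\log r/r=0$\\
$L$ fixed, motion at most $\delta(r)$ & $\limsup r\delta(r)=\infty$
 & $\limsup r\delta(r)/\log r=\infty$\\
\bottomrule
\end{tabular}
\end{center}
The second row also applies to motions tending to zero: take
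$\eps(r)=\delta(r)/r$ for large $r$, with $\delta$ decreasing to zero slowly
enough. Thus the conclusions of \cite[Theorem A]{HM} hold for a single pair
with $L(r)$ matched moments precisely when $\liminf L(r)\log r/r=0$. For
fixed $L$, the displacement $\log^2r/r$ can be lowered to
$\omega(r)\log r/r$ for any $\omega(r)\to\infty$, but not to $O(\log r/r)$.

When $\Phi(r)=O(\log r)$, the number of deletions is controlled by
\[
 A=\lim_{\eta\downarrow0}\ \limsup_{r\to\infty}\frac{\Phi_\eta(r)}{\log r}.
\]

\begin{maintheorem}[The sharp constant]\label{thm:C}
Suppose that $\Phi(r)=O(\log r)$, and let $d\ge0$ be an integer.
\begin{enumerate}
\item Let $d>\pi A$. If $\Lambda,\Lambda'$ are $(L,\eps)$-related critical
configurations and $\Lambda$ is a zero set, then deleting any $d$ points from
$\Lambda'$ leaves a zero set.
\item Let $d<\pi A$, and assume that $L$ is unbounded or that
$\Phi(r)/\log r$ converges. Then there are $(L,\eps)$-related critical
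configurations $\Lambda_\pm$ such that $\Lambda_+$ is a zero set, while
deleting any $d$ points from $\Lambda_-$ leaves a uniqueness set.
\end{enumerate}
\end{maintheorem}

For example, if $L$ is fixed and $r\eps(r)=a\log r/r$ for large $r$, the
critical number of deletions is $\pi a/(L+1)$. We make no assertion when
$d=\pi A$; for $A=0$, Theorem~\ref{thm:A} shows that both behaviors occur.

The last result concerns the general criterion of
\cite[Theorems C and 2.1]{HM}, whose potential involves all angular moments.
Let $\mathcal P_2$ be the class of compactly supported probability measures
$\mu$ with $\int z\,d\mu=\int z^2\,d\mu=0$ and finite entropy
$\Ent(\mu\mid\gamma_0)=\int\log(d\mu/d\gamma_0)\,d\mu$. For $c>0$, formula
\eqref{eq:truncated} below defines a continuous potential $U^c_\Lambda$. It
is linear in the multiplicity at the origin and in the moments
$M_j(\rho;\Lambda)$ with $|j|\le2+c\rho$, and it uses no other data.

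\begin{maintheorem}[Truncated variational characterization]\label{thm:D}
Let $c>0$. A locally finite multiset $\Lambda$ is a zero set if and only if
$n_\Lambda(r)=O(r^2)$ and
\[
 \sup_{\mu\in\mathcal P_2}
 \Bigl\{2\int U^c_\Lambda\,d\mu-\Ent(\mu\mid\gamma_0)\Bigr\}<\infty .
\]
\end{maintheorem}

By Theorem~\ref{thm:A}(ii), no criterion of any form can use only the radial
count and the first $o(\rho)$ moments on each circle $|z|=\rho$.

\medskip\noindent\textbf{Relation to earlier work.}
The case $L=0$ of Theorem~\ref{thm:A}(i) is \cite[Corollary 7.2]{HM} under
the additional assumption of bounded local counts. Aadi and Omari \cite{AO}
had treated perturbations of particular sequences with angles
$O(|\lambda|^{-2})$. For polygonal arrays rotated according to a fixed smooth
profile, the effect of displacements of order $\log r/r$ is computed in
\cite[Theorem 6.5]{HM}. Hou and Yang \cite{HY} have since characterized
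uniqueness sets by Jensen potentials and entropy. Their criterion uses the
whole configuration, and for the insufficiency of angular moments they refer
to the fixed-$L$ theorem of \cite{HM}.

Our examples use the device, taken from \cite{HM}, of deforming regular
polygons while keeping a rotational symmetry. The passage from a smoothed
logarithm to a Fock norm follows \cite[Lemma 2.2]{HM}. Jensen measures are a
standard tool in zero-set problems \cite{Khab}, as is the atomization of a
measure with a preserved moment; see, for example, \cite{LM}.
Lemma~\ref{lem:radial} uses the Jackson kernel. The kernel in
Lemma~\ref{lem:kernel} is the error of best $L^1$ approximation to the
conjugate Poisson kernel, which goes back to Krein and Sz.-Nagy; see
\cite{Achieser}. We prove the properties of these kernels that we need.

\medskip\noindent\textbf{Organization.}
Section~\ref{sec:transfer} proves parts (i) of Theorems~\ref{thm:A} and
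\ref{thm:B}, and Section~\ref{sec:constant} proves Theorem~\ref{thm:C}(i).
One construction, given in Section~\ref{sec:sharp}, yields all three parts
(ii). Theorem~\ref{thm:D} is proved in Section~\ref{sec:truncated}.

\section{Transfer under moment-preserving rotations}\label{sec:transfer}

\subsection{Preliminaries}

For $s\in\R$, put $\|f\|_s^2=\int|f|^2(1+|z|)^{2s}\,d\gamma_0$. Let
$\I_s(\Lambda)$ be the space of entire functions that vanish on $\Lambda$ and
have $\|f\|_s<\infty$. The submean inequality for
$f(z+\zeta)e^{-\bar z\zeta}$ on $|\zeta|<1$ gives
\begin{equation}\label{eq:point}
 |f(z)|\le C_s\|f\|_s(1+|z|)^{-s}e^{|z|^2/2}.
\end{equation}
By Jensen's formula, $\I_s(\Lambda)\ne\{0\}$ therefore forces
$n_\Lambda(r)=O(r^2)$.

Suppose that $\Xi$ is a finite modification of $\Lambda$, and let $s$ be the
number of added points minus the number of deleted points. A rational
function with divisor $\Xi-\Lambda$ has modulus comparable to $|z|^s$ at
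infinity. Multiplication by it gives a bijection
\begin{equation}\label{eq:finite}
 \I_s(\Lambda)\longrightarrow\I(\Xi)
\end{equation}
that preserves additional zeros; compare \cite[Lemma 3.1]{HM}.

In this section and the next, $\Lambda$ and $\Lambda'$ are
$(L,\eps)$-related, $n_\Lambda(r)=O(r^2)$, and
\[
 \Phi(r)\le\Theta(r):=b_0+b_1\log(1+r),\qquad b_0\ge1,\quad b_1\ge0 .
\]
Sums and products over $\lambda$ run over the nonzero points of $\Lambda$,
with multiplicity. We write $r=|z|$ and define
\[
 Q(z)=\prod_{\rho>0}\ \prod_{|\lambda|=\rho}\frac{1-z/T\lambda}{1-z/\lambda},
 \qquad
 u_\rho(z)=\sum_{|\lambda|=\rho}\log\frac{|z-T\lambda|}{|z-\lambda|}.
\]

\subsection{Distant circles}

\begin{lemma}[Convergence and distant circles]\label{lem:far}
The product $Q$ defines a meromorphic function with divisor
$\Lambda'-\Lambda$, and $\log|Q|=\sum_\rho u_\rho$. For $r\ge1$ and
$\tau\ge\log2$,
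\[
 X_\tau(z):=\sum_{|\log(\rho/r)|\ge\tau}|u_\rho(z)|\le Ce^{-\tau/2}\Theta(r),
\]
where $C$ depends only on $n_\Lambda$. If $L$ is unbounded, then
$X_\tau(z)=o(\Theta(r))$ as $r\to\infty$, for every fixed $\tau>0$.
\end{lemma}

\begin{proof}
Let $z=re^{i\theta}$, $\lambda=\rho e^{it}$, and
$q=q_\lambda=\min\{r/\rho,\rho/r\}<1$. Then
\begin{equation}\label{eq:series}
 \log|z-\lambda|=\log\max\{r,\rho\}-\sum_{j\ge1}\frac{q^j}{j}\cos j(t-\theta).
\end{equation}
The terms with $j<N=N(\rho)$ cancel in $u_\rho$. Hence
\begin{equation}\label{eq:circle}
 |u_\rho(z)|\le\frac{q^N}{1-q}\sum_{|\lambda|=\rho}
       \min\Bigl\{|\varphi_\lambda|,\frac2N\Bigr\}
 \le\frac{2Nq^N}{1-q}\sum_{|\lambda|=\rho}\frac{\Phi(\rho)}{\rho^2}.
\end{equation}
For $\rho>r$, the same bounds hold for the holomorphic logarithm of the
corresponding factor of $Q$.

The sum of $|\lambda|^{-2}$ over a dyadic annulus in $|\lambda|\ge1$ is
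uniformly bounded. Also $\Theta(2^ir)\le(1+i)\Theta(r)$ for $r\ge1$ and
$i\ge0$, and $\Phi(\rho)\le\rho^2$ for all $\rho$. Dyadic summation gives
\begin{equation}\label{eq:dyadic}
 \sum_\lambda q_\lambda^{1/2}\,\frac{\Phi(|\lambda|)}{|\lambda|^2}
 \le C\Theta(r),\qquad r\ge1.
\end{equation}
If $q\le e^{-\tau}\le1/2$, then $2Nq^N/(1-q)\le4q\le4e^{-\tau/2}q^{1/2}$.
This proves the locally uniform convergence of the logarithmic tails and the
first estimate.

If $L$ is unbounded, then $2Nq^{N-1/2}/(1-q)\to0$ as $\rho\to\infty$,
uniformly for $q\le e^{-\tau}$. Each fixed circle contributes $o(1)$ as
$r\to\infty$. The last assertion now follows from \eqref{eq:circle} and
\eqref{eq:dyadic}.
\end{proof}

\subsection{A Jensen majorant for nearby circles}

\begin{proposition}[Transfer]\label{prop:transfer}
There is a constant $C_0$, depending only on $n_\Lambda$, such that for every
$s\in\R$,
\[
 \|Qf\|_{s-C_0b_1}\le C\|f\|_s,\qquad f\in\I_s(\Lambda),
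\]
with $C$ independent of $f$.
\end{proposition}

Without separation, $Q$ admits no useful pointwise bound. We shall instead
dominate $\log|Q(z)|$ by the amount that $\log|f|$ gains when it is averaged
around $z$. The first step is to localize the logarithmic kernel by a
function of the distance alone.

\begin{lemma}[Radial localization]\label{lem:radial}
Let $N\ge1$ be an integer and $D_*>0$. Put $m=\lceil N/2\rceil$ and
$\ell=D_*/m$. For $0<t\le D_*$, write $t=D_*\sin\alpha$ with
$0<\alpha\le\pi/2$, and set
\[
 H(t)=\Bigl(\frac{\sin m\alpha}{m\sin\alpha}\Bigr)^4,\qquad
 W(t)=\int_t^{D_*}H(v)\,\frac{dv}v .
\]
Then $0\le H(t)\le H_0(t):=\min\{1,(\ell/t)^4\}$. If $N(\rho)\ge N$,
$r+\rho\le D_*$, and $z\notin\Lambda\cup\Lambda'$, then
\[
 u_\rho(z)=\sum_{|\lambda|=\rho}\bigl\{W(|z-\lambda|)-W(|z-T\lambda|)\bigr\}.
\]
\end{lemma}

\begin{proof}
The bound follows from $|\sin m\alpha|\le\min\{1,m\sin\alpha\}$. The function
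$H$ is a polynomial in $t^2$ of degree $2(m-1)\le N-1$, and $H(0)=1$. So
$W(t)+\log t$ is also a polynomial in $t^2$ of degree at most $N-1$. On the
circle $|w|=\rho$, the function $|z-w|^2$ is a trigonometric polynomial of
degree at most one in $\arg w$. Therefore $W(|z-w|)+\log|z-w|$ has degree at
most $N-1$, and its sums over the points of $\Lambda$ and of $\Lambda'$ on
this circle are equal.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
Let $R=2^i\ge4$ and $R\le|z|<2R$, with $z\notin\Lambda\cup\Lambda'$. By
Lemma~\ref{lem:far}, the circles with $\rho\notin(R/2,4R)$ contribute at most
$C\Theta(R)$ to $\log|Q(z)|$. To the other circles apply
Lemma~\ref{lem:radial}, with $N=N(R/2)$ and $D_*=6R$. Their points move by at
most $\delta=4R\eps(R/2)$. Since $\ell\le12R/N$,
\begin{equation}\label{eq:scale}
 \ell\min\{\ell,\delta\}\le C\Phi(R/2)\le C\Theta(R).
\end{equation}
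A point with $|z-\lambda|=t$ contributes at most
$V(t)=\int_t^{t+\delta}H_0(v)\,dv/v$. From
$H_0(t+\delta)\ge H_0(t)\,(t/(t+\delta))^4$ we obtain
\[
 -tV'(t)\le H_0(t)\Bigl\{1-\Bigl(\frac t{t+\delta}\Bigr)^5\Bigr\}
 \le\chi(t):=H_0(t)\min\{1,5\delta/t\}.
\]
Thus $V(t)\le\int_t^\infty\chi(v)\,dv/v$. The function $\chi$ is continuous,
nonincreasing, and equal to one near zero. By \eqref{eq:scale},
\begin{equation}\label{eq:cost}
 \int_0^\infty\chi(v)\,v\,dv\le\min\{\ell^2,7\delta\ell\}\le C\Theta(R).
\end{equation}
In particular $\int_{R/2}^\infty\chi(v)\,dv/v\le C\Theta(R)/R^2$, and only
$O(R^2)$ points are involved.

Let $\mu$ be the radial probability measure on $|\zeta|\le R/2$ with
$\mu\{|\zeta|>v\}=\chi(v)$ for $0<v<R/2$. For $t<R/2$ we have
$\int\log^+(|\zeta|/t)\,d\mu=\int_t^{R/2}\chi(v)\,dv/v$. The preceding
estimates give
\[
 \log|Q(z)|\le\sum_\lambda\int\log^+\frac{|\zeta|}{|z-\lambda|}\,d\mu(\zeta)
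 +C\Theta(R).
\]
Let $f\in\I_s(\Lambda)$ and $f(z)\ne0$. By Jensen's formula, the sum on the
right is at most $\int\log|f(z+\zeta)|\,d\mu-\log|f(z)|$. By \eqref{eq:cost},
$\int|z+\zeta|^2d\mu\le|z|^2+C\Theta(R)$. Convexity of the exponential now
yields
\[
 |Q(z)f(z)|^2e^{-|z|^2}
 \le e^{C\Theta(R)}\int|f(z+\zeta)|^2e^{-|z+\zeta|^2}\,d\mu(\zeta),
\]
where $C$ depends only on $n_\Lambda$. The measure $\mu$ is the same for all
$z$ in the annulus, so
\[
 \int_{R\le|z|<2R}|Qf|^2\,d\gamma_0
 \le e^{Cb_0}(1+R)^{Cb_1}\int_{R/2\le|z|\le3R}|f|^2\,d\gamma_0 .
\]
Multiply by $R^{2s-Cb_1}$ and sum over $R$. The integral over $|z|<4$ is
controlled by the integral over $4\le|z|<8$, because $Qf$ is entire and its
circular means are nondecreasing.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A}\textup{(i)} and \ref{thm:B}\textup{(i)}]
Related multisets have the same counting function. If it is not $O(r^2)$,
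both vanishing spaces are trivial. Otherwise
$\mathcal Z(Qf)-\Lambda'=\mathcal Z(f)-\Lambda$ for nonzero $f\in\I(\Lambda)$.

If $\Phi$ is bounded, take $b_1=0$. Proposition~\ref{prop:transfer} shows that
multiplication by $Q$ maps $\I(\Lambda)$ boundedly into $\I(\Lambda')$.
Exchanging the two multisets replaces $Q$ by $1/Q$ and gives the inverse.

If $\Phi(r)=O(\log r)$ and $f\in\F$ has divisor $\Lambda$, then $Qf$ has
divisor $\Lambda'$ and lies in $\I_{-d}(\Lambda')$ for any integer
$d\ge C_0b_1$. By \eqref{eq:finite}, deleting $d$ points from $\Lambda'$
leaves a zero set. (A finite $\Lambda'$ is already a zero set.)
\end{proof}

\section{The sharp constant at critical density}\label{sec:constant}

\subsection{The extremal kernel}

For $y\ne0$ and an integer $N\ge1$, put $K(x,y)=\log|1-e^{-|y|+ix}|$ and
\begin{gather*}
 S(x,y)=\partial_xK(x,y)=\frac{\sin x}{2(\cosh y-\cos x)}
       =\sum_{j\ge1}e^{-j|y|}\sin jx,\\
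 \omega_N(x,y)=\frac{\sinh y}{2\sinh(Ny)\,(\cosh y-\cos x)},\qquad
 E_N(x,y)=\omega_N(x,y)\sin Nx .
\end{gather*}
The positive function $\omega_N$ extends smoothly to the complement of
$2\pi\Z\times\{0\}$, and $E_1=S$.

\begin{lemma}[Kernel estimates]\label{lem:kernel}\leavevmode
\begin{enumerate}
\item $S-E_N$ is an odd trigonometric polynomial in $x$ of degree less than
$N$. It is bounded by $CN$ when $|x|,|y|\le1/N$.
\item $\int_{-\pi}^\pi|E_N|\,dx=4\artanh e^{-N|y|}$, and
$\int_\R\int_{-\pi}^\pi|E_N|\,dx\,dy=\pi^2/N$.
\item Let $0<\sigma<1$, and let $\Omega$ be the set of points at distance at
least $\sigma/(2N)$ from $2\pi\Z\times\{0\}$. Then
$|\nabla\log\omega_N|\le C_\sigma N$ on $\Omega$, and the integral of
$\omega_N$ over $\Omega\cap\{|x|\le\pi\}$ is at most $C_\sigma/N$.
\end{enumerate}
\end{lemma}

\begin{proof}
The numerator $\sin x-(\sinh y/\sinh Ny)\sin Nx$ of $S-E_N$ vanishes at the
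simple zeros $x=\pm iy$ of the denominator, so the quotient is a trigonometric
polynomial. For $|x|,|y|\le1/N$, the numerator is $O(N^2|x|(x^2+y^2))$ and
the denominator is comparable to $x^2+y^2$. This proves (i).

The sign of $E_N$ is
$\operatorname{sgn}\sin Nx=(4/\pi)\sum_{k\text{ odd}}k^{-1}\sin kNx$, which
is orthogonal to $S-E_N$. Hence
$\int|E_N|\,dx=4\sum_{k\text{ odd}}e^{-kN|y|}/k$. Integration in $y$ gives
$(8/N)\sum_{k\text{ odd}}k^{-2}=\pi^2/N$.

For (iii), write $\sinh Ny/\sinh y=\sum_{k=0}^{N-1}e^{(N-1-2k)y}$. This sum is
at least $N$, and its logarithmic derivative has modulus at most $N$. Also
\[
 |\nabla\log(\cosh y-\cos x)|^2=\frac{\cosh y+\cos x}{\cosh y-\cos x}
 \le C_\sigma N^2\quad\text{on }\Omega .
\]
To estimate the integral, use
$\int_{-\pi}^\pi\omega_N\,dx=\pi/\sinh N|y|$ when $|y|\ge\sigma/(4N)$. On the
rest of the region, $|x|\ge\sigma/(4N)$ and $\omega_N\le C/(Nx^2)$.
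\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:C}\textup{(i)}]
Let the points of $\Lambda$ be more than $4\delta_0$ apart. We shall prove
\begin{equation}\label{eq:goal}
 \log|Q(z)|\le d\log r
\end{equation}
for all large $r=|z|$ different from the radii of the points, provided that
$\dist(z,\Lambda)\ge\delta_0$. This suffices. Indeed, for entire $g$, the
circular means of $|g(\lambda+\zeta)e^{-\bar\lambda\zeta}|^2$ are
nondecreasing in $|\zeta|$. So the $\gamma_0$-integral of $|g|^2$ over
$D(\lambda,\delta_0)$ is at most a constant times the integral over
$\delta_0<|z-\lambda|<2\delta_0$. These annuli are disjoint and lie at distance
at least $\delta_0$ from $\Lambda$. Thus \eqref{eq:goal} gives
$\|Qf\|_{-d}<\infty$ for $f\in\I(\Lambda)$, and \eqref{eq:finite} applies.

Fix $A<A_1<A_2$ and $\beta>0$ with $\pi A_2+3\beta\le d$. If $L$ is unbounded,
choose $\tau>0$ with $e^{4\tau}A_1\le A_2$. If $L$ is bounded, choose $\tau$
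large. In both cases Lemma~\ref{lem:far} gives $X_\tau(z)\le\beta\log r$ for
large $r$. Below we choose a small $\sigma\in(0,1/2)$ and then a small
$\eta\in(0,\sigma/4)$. We may assume that $\Phi_\eta(\rho)\le A_1\log\rho$ for
all large $\rho$.

Put $r'=e^{-\tau}r$ and $N=N(r')$. Call $\lambda$ \emph{near} if
$|\log(|\lambda|/r)|<\tau$, and let $u$ be the sum of $u_\rho(z)$ over the
near circles. It remains to show that $u\le(\pi A_2+2\beta)\log r$.

\emph{Case 1: $\eta r'^2/N^2\le A_1\log r$.}
Apply Lemma~\ref{lem:radial} with $D_*=(1+e^\tau)r$, so that
$\ell^2=O(\log r)$. If $n(t)$ and $n'(t)$ count the near points of $\Lambda$
and $\Lambda'$ in $D(z,t)$, then
\[
 u=\int_0^{D_*}\bigl(n(t)-n'(t)\bigr)H(t)\,\frac{dt}t .
\]
We have $n(t)=0$ for $t\le\delta_0$, and $n(t)\le Ct^2$ for all $t$. For
$t\le(1-e^{-\tau})r$, every point of $D(z,t)$ is near. Since both
configurations are critical, $n(t)-n'(t)\le\gamma t^2+C_\gamma$ in this range,
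for any $\gamma>0$. Therefore
\[
 u\le\gamma\ell^2+C_\gamma\bigl(1+\log^+(\ell/\delta_0)\bigr)+C\ell^4/r^2 .
\]
Choosing $\gamma$ small gives $u\le\beta\log r$ for large $r$.

\emph{Case 2: $\eta r'^2/N^2>A_1\log r$.}
Now $\Phi_\eta(r')\le A_1\log r$ forces $\eps(r')<\eta/N$ and
$\eps(r')\le A_1N\log r/r'^2$. For large $r$, every near point satisfies
\begin{equation}\label{eq:angles}
 |\varphi_\lambda|\le\frac\eta N,\qquad
 |\varphi_\lambda|\le\frac{A_2N\log r}{|\lambda|^2}.
\end{equation}
For unbounded $L$, the second bound follows from the choice of $\tau$. For
bounded $L$, it follows from $N(|\lambda|)=N$ and
$\Phi_\eta(|\lambda|)\le A_1\log|\lambda|\le A_2\log r$.

Write $\lambda=ze^{y_\lambda+ix_\lambda}$ with $|x_\lambda|\le\pi$. A primitive
of $S-E_N$ in $x$ is a trigonometric polynomial of degree less than $N$. The
moment conditions thus give
\begin{equation}\label{eq:arcs}
 u=\sum_{\lambda\text{ near}}
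 \int_{x_\lambda}^{x_\lambda+\varphi_\lambda}E_N(x,y_\lambda)\,dx .
\end{equation}

First consider the points with $|x_\lambda+iy_\lambda|<\sigma/N$. They satisfy
$\delta_0\le|z-\lambda|\le2\sigma r/N$. By Lemma~\ref{lem:kernel}(i), the
corresponding term of \eqref{eq:arcs} is at most
\[
 \log\frac{|z-T\lambda|}{|z-\lambda|}+CN|\varphi_\lambda|
 \le\frac{Cr|\varphi_\lambda|}{|z-\lambda|}.
\]
By separation, the sum of $1/|z-\lambda|$ over these points is at most
$C\sigma r/N$. Their total contribution is therefore at most $C\sigma\log r$,
where $C$ depends only on $A_2$ and $\delta_0$. Choose $\sigma$ with
$C\sigma\le\beta$.

For the remaining points, fix $t_*$ such that every disk of radius $t_*$
contains at most $(1+\eta)t_*^2$ points of $\Lambda$. In the present case
$r'/N\to\infty$. So, for large $r$, every $w\in D(\lambda,t_*)$ can be written
as $w=ze^{y+ix}$ with $(x,y)$ within $\eta/N$ of $(x_\lambda,y_\lambda)$, and
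$|w|^2\le(1+\eta)|\lambda|^2$. The disk of radius $\eta/N$ about
$(x_\lambda,y_\lambda)$ lies in $\Omega$ and contains the segment of
integration in \eqref{eq:arcs}. By Lemma~\ref{lem:kernel}(iii) and
\eqref{eq:angles}, the term of $\lambda$ is at most
\[
 (1+\eta)\,\frac{A_2N\log r}{|w|^2}\,
 \bigl(|E_N(x,y)|+C_\sigma\eta\,\omega_N(x,y)\bigr).
\]
Average this over $w\in D(\lambda,t_*)$ and sum over $\lambda$. Since
$dA(w)/|w|^2=dx\,dy$, Lemma~\ref{lem:kernel} bounds the total by
\[
 \frac{(1+\eta)^2}\pi\,A_2N\log r\,
 \Bigl(\frac{\pi^2}N+\frac{C'_\sigma\eta}N\Bigr).
\]
For small $\eta$ this is at most $(\pi A_2+\beta)\log r$, which proves
\eqref{eq:goal}.
\end{proof}

\section{Sharpness of the thresholds}\label{sec:sharp}

The examples are arrays of regular polygons that are deformed only in a
sparse sequence of annuli. Their radial growth is prescribed in advance, so
that even a slowly unbounded gain in these annuli destroys integrability.

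Fix $\tau>0$ and radii $R_j>1$ with $R_{j+1}\ge R_j^4$. Put
$I_j=[e^{-3\tau}R_j,R_j]$. Let $N_j=o(R_j)$ be positive integers. Let
$\Psi\ge0$ be a $C^2$ function on $\R$ with bounded second derivative, and set
\[
 v(r)=\frac{r^2}2-\Psi(\log r).
\]

\subsection{Polygonal arrays with prescribed growth}

\begin{lemma}[The undeformed array]\label{lem:array}
There are increasing, uniformly separated radii $\rho_k$ and integers
$m_k\asymp\rho_k$, $k\ge0$, such that $N_j$ divides $m_k$ whenever
$\rho_k\in I_j$ and $j$ is large, and such that
\[
 F_+(z)=\prod_{k\ge0}\bigl(1-(z/\rho_k)^{m_k}\bigr)
\]
has the following properties. Its zero set $\Lambda_+$ is a critical
configuration and a bounded displacement of $\mathcal L$. For $r\ge1$,
\begin{equation}\label{eq:Fplus}
 \max_{|z|=r}\log|F_+(z)|\le v(r)+C,\qquad
 \frac1{2\pi}\int_0^{2\pi}\log|F_+(re^{i\theta})|\,d\theta\ge v(r)-C.
\end{equation}
\end{lemma}

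\begin{proof}
Put $\nu(t)=tv'(t)=t^2-\Psi'(\log t)$. Then $\nu(t)=t^2+O(\log t)$ and
$\nu'(t)=2t+O(1/t)$. Take $t_0$ large with $m_0=\nu(t_0)$ an integer, and put
$\rho_0=1$. Given $t_{k-1}$, choose an integer $m_k\in[t_{k-1},2t_{k-1}]$,
divisible by $N_j$ if $[t_{k-1},t_{k-1}+2]$ meets $I_j$. This is possible for
large $t_0$, since there is at most one such $j$ and $N_j=o(R_j)$. Define
$t_k$ and $\rho_k$ by
\[
 \nu(t_k)-\nu(t_{k-1})=m_k,\qquad
 m_k\log\rho_k=\int_{t_{k-1}}^{t_k}\log t\,d\nu(t).
\]
Then $1/4\le t_k-t_{k-1}\le2$ and $\rho_k=(t_{k-1}+t_k)/2+o(1)$. So the radii
and the points are uniformly separated, the product converges, and
\begin{equation}\label{eq:weights}
 m_k/\rho_k^2=(2+o(1))\log(t_k/t_{k-1}).
\end{equation}

Divide the annulus $\nu(t_{k-1})\le|z|^2<\nu(t_k)$ into $m_k$ congruent
sectors centered on the rays through the vertices of the $k$th polygon. Treat
the disk $|z|^2<m_0$ in the same way. Each sector has area $\pi$ and lies
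within a bounded distance of its vertex. Comparing areas gives
$\#(\Lambda_+\cap D(w,t))=t^2+O(t+1)$, uniformly in $w$. Such a partition into
cells of area $\pi$ also yields a bijection with $\mathcal L$ of bounded
displacement, by \cite[Lemma 5.1]{HM}.

The circular mean of $\log|F_+|$ is $J(r)=\sum_km_k\log^+(r/\rho_k)$. By the
definition of $\rho_k$,
\[
 J(t_k)=m_0\log t_0+\int_{t_0}^{t_k}\nu(t)\,\frac{dt}t=v(t_k)+\text{const}.
\]
On $[t_{k-1},t_k]$, both $rJ'(r)$ and $rv'(r)$ lie between $\nu(t_{k-1})$ and
$\nu(t_k)$. So $J-v$ varies there by at most $m_k\log(t_k/t_{k-1})\le4$, and
$J=v+O(1)$. Finally,
\[
 \log|F_+(z)|\le J(r)+\sum_ke^{-m_k|\log(r/\rho_k)|}\le J(r)+C,
\]
because $m_k|\log(r/\rho_k)|\ge c\min\{|r-\rho_k|,\rho_k\}$ and the radii are
separated.
\end{proof}

\subsection{The angular deformation}

For $Y>0$, put
\[
 \kappa(Y)=\frac1\pi\int_{-Y}^Y\int_{-\pi}^\pi|S(x,y)|\,dx\,dy .
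\]
By Lemma~\ref{lem:kernel}(ii), $\kappa(Y)$ increases to $\pi$ as
$Y\to\infty$.

\begin{proposition}[The deformed array]\label{prop:deform}
Let $0<\kappa<\kappa(Y)$. Suppose that $N_j\ge Y/\tau$, and let $B_j$ satisfy
\[
 B_j\to\infty,\qquad B_j=O(\log^2R_j),\qquad B_jN_j^2/R_j^2\to0 .
\]
For every sufficiently large $j_0$, there is a critical configuration
$\Lambda_-$ with the following properties.
\begin{enumerate}
\item It is obtained from $\Lambda_+$ by rotating each point with
$|\lambda|\in I_j$, $j\ge j_0$, through an angle at most $B_jN_j/|\lambda|^2$.
On these circles the moments of orders $1,\dots,N_j-1$ are unchanged.
\item For $s\in\R$, put
\[
 G_j=\kappa B_j+(1+s)\log R_j-\max_{r\in I_j}\Psi(\log r),\qquad
 \Delta_j=\log R_j+\Psi(2\log R_j).
\]
Then $\I_s(\Lambda_-)=\{0\}$ if $G_j/\Delta_j\to+\infty$. The same conclusion
holds if $\Psi(x)=O(x)$ as $x\to+\infty$ and $G_j$ is bounded below.
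\end{enumerate}
\end{proposition}

\begin{proof}
Choose $a>0$ and a smooth $2\pi$-periodic function $g$, with $|g|\le1$ and
$g(x)\sin x\ge0$, such that
\begin{equation}\label{eq:Gamma}
 2\int_{-Y}^Y\Gamma(y)\,dy>\kappa,\qquad
 \Gamma(y):=\frac1{2\pi}\int_{-\pi}^\pi g(x)S(x,|y|+a)\,dx\ge0 .
\end{equation}
It suffices to take $a$ small and $g$ close in $L^1$ to
$\operatorname{sgn}\sin x$. For $|\lambda|\in I_j$ and $j\ge j_0$, put
\[
 T\lambda=\lambda e^{i\varphi_\lambda},\qquad
 \varphi_\lambda=\frac{B_jN_j}{|\lambda|^2}\,g(N_j\arg\lambda).
\]
Fix all other points, and let $\Lambda_-=T\Lambda_+$.

\emph{Step 1: geometry.}
On each deformed circle, both sets are invariant under rotation by
$2\pi/N_j$. Their moments of orders $1,\dots,N_j-1$ therefore vanish. The
angular map has derivative $1+O(B_jN_j^2/R_j^2)=1+o(1)$, so $\Lambda_-$ is
uniformly separated when $j_0$ is large.

A disk of radius $t$ meets $O(t+1)$ of the circles, each in an arc of length
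at most $2\pi t$. If the derivative is within $\gamma\le1/2$ of one, the number
of points on such an arc changes by $O(\gamma t+1)$. For each $\gamma$, this
applies to all but finitely many circles. Hence $\Lambda_-$ is critical.

\emph{Step 2: the product.}
Let $Q_j=\prod_{|\lambda|\in I_j}(1-z/T\lambda)/(1-z/\lambda)$. Suppose that
$\min\{r/\rho,\rho/r\}\le q\le1/2$ for all $\rho\in I_j$. The first inequality
in \eqref{eq:circle}, together with $N_jq^{N_j}\le q$, gives
$\bigl|\log|Q_j(z)|\bigr|\le CqB_j$. The same bound holds for the holomorphic
logarithm when $r$ lies below $I_j$. Since $B_j=O(\log^2R_j)$ and
$R_{j+1}\ge R_j^4$, the product $F_-=F_+\prod_{j\ge j_0}Q_j$ is entire with
zero set $\Lambda_-$. Moreover, as $j\to\infty$,
\begin{equation}\label{eq:Fminus}
 \log|F_-|=
 \begin{cases}
  \log|F_+|+\log|Q_j|+o(1),&|z|\in I_j,\\
  \log|F_+|+o(1),&|z|=R_j^2 .
 \end{cases}
\end{equation}

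\emph{Step 3: the gain.}
Write $N=N_j$ and $B=B_j$, and let $r\in I_j'=[e^{-2\tau}R_j,e^{-\tau}R_j]$.
The Poisson weight $p(\theta)=\sum_{n\in\Z}e^{-a|n|}e^{inN\theta}$ is positive,
has mean one, and is bounded by $\coth(a/2)$. Put
\[
 \langle u\rangle_r=\frac1{2\pi}\int_0^{2\pi}u(re^{i\theta})p(\theta)\,d\theta .
\]
For $\lambda=re^{y+it}$, formula \eqref{eq:series} gives
\[
 \langle\log|\cdot-\lambda|\rangle_r
 =\log\max\{r,|\lambda|\}+\frac1NK(Nt,N|y|+a).
\]
Since $N\varphi_\lambda=o(1)$, Taylor's formula shows that $\lambda$
contributes
\[
 \varphi_\lambda\bigl\{S(Nt,N|y|+a)+o(1)e^{-N|y|}\bigr\}
\]
to $\langle\log|Q_j|\rangle_r$. On the $k$th polygon, $Nt$ runs $N$ times
through $m_k/N$ equally spaced values modulo $2\pi$, and $m_k/N\to\infty$.
With $y_k=N\log(\rho_k/r)$, it follows that
\[
 \langle\log|Q_j|\rangle_r
 =B\sum_{\rho_k\in I_j}\frac{Nm_k}{\rho_k^2}
   \bigl\{\Gamma(y_k)+o(1)e^{-|y_k|}\bigr\}.
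\]
All errors are uniform in $k$ and $r$. By \eqref{eq:weights}, this is a Riemann
sum for the measure $2\,dy$, with mesh $O(N/R_j)=o(1)$. Since $N\tau\ge Y$, its
range contains $[-Y,Y]$ up to $o(1)$. By \eqref{eq:Gamma}, for large $j$,
\begin{equation}\label{eq:gain}
 \langle\log|Q_j|\rangle_r\ge\kappa B_j,\qquad r\in I_j' .
\end{equation}

\emph{Step 4: exclusion of vanishing functions.}
Suppose that $0\ne f\in\I_s(\Lambda_-)$, and put $h=f/F_-$, an entire function.
On the circle $r=R_j^2$, estimates \eqref{eq:point} and \eqref{eq:Fminus} give
\[
 \log|h|\le C\Delta_j+\bigl(v(r)+C-\log|F_+|\bigr).
\]
By \eqref{eq:Fplus}, the expression in parentheses is nonnegative and has
bounded mean. The Poisson inequality therefore gives
$\log|h|\le C\Delta_j$ on $|z|\le R_j^2/2$.

If $u\le U$ on a circle and the mean of $u$ is at least $U-U'$, then
$\langle u\rangle_r\ge U-U'\coth(a/2)$. Apply this to $\log|F_+|$, and to
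$\log|h|$, whose circular means are bounded below for $r\ge1$. For
$r\in I_j'$ we obtain
\[
 \langle\log|F_+|\rangle_r\ge v(r)-C,\qquad
 \langle\log|h|\rangle_r\ge-C\Delta_j .
\]
If $\Psi(x)=O(x)$, then $\Delta_j=O(\log R_j)$, and Cauchy's estimates show that
$h$ is a polynomial. In that case $\langle\log|h|\rangle_r\ge-C$ for large $j$.

By Jensen's inequality, the mean of $|f|^2$ on $|z|=r$ is at least
$\tanh(a/2)\exp(2\langle\log|f|\rangle_r)$. Combining the last bounds with
\eqref{eq:Fminus} and \eqref{eq:gain}, and integrating over $r\in I_j'$, gives
\[
 \int_{|z|\in I_j'}|f|^2(1+|z|)^{2s}\,d\gamma_0\ge c\exp(2G_j-C\Delta_j).
\]
The term $C\Delta_j$ can be omitted when $\Psi(x)=O(x)$. The left side tends to
zero as $j\to\infty$, which contradicts either hypothesis in (ii).
\end{proof}

\subsection{Choice of the parameters}

Suppose that $R_j\to\infty$, $\eta_j\to0$, and
\begin{equation}\label{eq:choice}
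 N_j=N(R_j),\qquad B_j\le e^{-6\tau}\Phi_{\eta_j}(R_j).
\end{equation}
For $\rho\in I_j$, monotonicity gives $N(\rho)\le N_j$ and
\[
 \frac{B_jN_j}{\rho^2}\le\min\Bigl\{\eps(R_j),\frac{\eta_j}{N_j}\Bigr\}
 \le\eps(\rho).
\]
In particular $B_jN_j^2/R_j^2\to0$, so $N_j=o(R_j)$ if $B_j\to\infty$. The sets
$\Lambda_\pm$ are then $(L,\eps)$-related. We arrange $R_{j+1}\ge R_j^4$ by
passing to a subsequence. Taking $j_0$ large makes $T$ the identity on a
prescribed disk. By \eqref{eq:Fplus},
\begin{equation}\label{eq:member}
 \int_0^\infty e^{2(1+s)x-2\Psi(x)}\,dx<\infty
 \quad\Longrightarrow\quad\|F_+\|_s<\infty .
\end{equation}
We shall also use the inequality $\Phi_\eta\ge\eta\Phi$.

\begin{proof}[Proof of Theorem~\ref{thm:A}\textup{(ii)}]
Take $\tau=Y=1$ and $0<\kappa<\kappa(1)$. Choose $R_j$ with
$\Phi(R_j)\to\infty$, and put $\eta_j=\Phi(R_j)^{-1/2}$. Then
\begin{equation}\label{eq:Bj}
 B_j=\min\{e^{-6}\Phi_{\eta_j}(R_j),\log^2R_j\}
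\end{equation}
tends to infinity. After passing to a subsequence, $\kappa B_j\ge j$. Let
$\Psi$ be a mollification of the Lipschitz function
\[
 x\longmapsto\max\{x,0\}+\min_j\bigl(j+|x-\log R_j|\bigr).
\]
It differs from this function by $O(1)$, has bounded second derivative, and is
$O(x)$. For $s=0$, the integral in \eqref{eq:member} is at most
$C\sum_je^{-2j}$, so $\Lambda_+$ is a zero set. On $I_j$ we have
$\Psi(\log r)\le\log R_j+j+C$. Thus $G_j\ge\kappa B_j-j-C\ge-C$, and
$\Lambda_-$ is a uniqueness set by Proposition~\ref{prop:deform}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}\textup{(ii)}]
Keep $\tau$, $Y$, and $\kappa$. Choose $R_j\to\infty$ with
$\Phi(R_j)/\log R_j\to\infty$, put $\eta_j=(\log R_j/\Phi(R_j))^{1/2}$, and
define $B_j$ by \eqref{eq:Bj}. Then $B_j/\log R_j\to\infty$.

Let $\psi$ be smooth and nondecreasing, with bounded derivative and $\psi=0$ on
$(-\infty,0]$. Choose it to tend to infinity so slowly that
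$\psi(2\log R_j)=o(B_j/\log R_j)$. Put $\Psi(x)=\int_0^x\psi$. Then
$\Psi(x)/x\to\infty$, so $\|F_+\|_s<\infty$ for every $s$. Also
$\Delta_j=o(B_j)$ and $G_j=(\kappa+o(1))B_j$, so $\I_s(\Lambda_-)=\{0\}$ for
every $s$. Both assertions now follow from \eqref{eq:finite}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}\textup{(ii)}]
Choose $Y>0$, $\kappa\in(0,\kappa(Y))$, $A'\in(0,A)$, and $\beta>0$ with
$\kappa A'>d+\beta$. We take $B_j=A'\log R_j$.

If $L$ is unbounded, choose $\tau>0$ with $e^{-6\tau}A>A'$. By the definition
of $A$, there are $R_j\to\infty$ and $\eta_j\to0$ for which \eqref{eq:choice}
holds. We may assume that $N_j\ge Y/\tau$.

If $L$ is bounded, let $N_j=N$ be the eventual value of $L+1$, take $\tau=Y$,
and choose any large $R_j$ with $R_{j+1}\ge R_j^4$. Here
$\Phi_\eta(\rho)=\rho^2\eps(\rho)/N$ for each $\eta$ and all large $\rho$, so
$\Phi(\rho)/\log\rho\to A$. Hence $B_jN/\rho^2\le\eps(\rho)$ on $I_j$ for large
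$j$, and $\Lambda_\pm$ are again $(L,\eps)$-related.

In both cases let $\Psi(x)=(1+\beta)x$ for $x\ge1$. Then $F_+\in\F$ by
\eqref{eq:member}. For $s=-d$ we have
$G_j=(\kappa A'-d-\beta)\log R_j\ge0$ for large $j$, so
$\I_{-d}(\Lambda_-)=\{0\}$. Apply \eqref{eq:finite}.
\end{proof}

\section{A truncated variational criterion}\label{sec:truncated}

Fix $c>0$. Let $G\ge0$ be a radial Schwartz function of integral one whose
Fourier transform $\widehat G(\xi)=\int G(w)e^{-i\xi\cdot w}dA(w)$ is supported
in $|\xi|\le c/4$. One may take the normalized square of a real radial Schwartz
function with spectrum in $|\xi|\le c/8$. Put $K_G=G*\log|\cdot|$, and define
coefficients $k_j(z,\rho)$ by
\begin{equation}\label{eq:coeff}
 K_G(z-\lambda)-\log\rho+\Re\Bigl(\frac z\lambda+\frac{z^2}{2\lambda^2}\Bigr)
 =\sum_{j\in\Z}k_j(z,\rho)e^{ijt},\qquad\lambda=\rho e^{it}.
\end{equation}
For a multiset with $n_\Lambda(r)=O(r^2)$ and multiplicity $m$ at the origin,
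set
\begin{equation}\label{eq:truncated}
 U^c_\Lambda(z)=mK_G(z)+\sum_{\rho>0}\ \sum_{|j|\le2+c\rho}
 k_j(z,\rho)M_j(\rho;\Lambda).
\end{equation}
Let $U_\Lambda$ be the same expression with the inner sum taken over all
$j\in\Z$. Let $P_\Lambda$ be the genus-two canonical product of $\Lambda$.

\begin{lemma}[Truncation error]\label{lem:trunc}
Both series converge locally uniformly, $U_\Lambda=G*\log|P_\Lambda|$, and
$U_\Lambda-U^c_\Lambda$ is bounded on $\C$.
\end{lemma}

\begin{proof}
The function
\[
 V_G(z)=K_G(z)-\log|z|=\int\log^+\frac{|\zeta|}{|z|}\,G(\zeta)\,dA(\zeta)
\]
is nonnegative and decreases rapidly at infinity. For $z$ in a compact set and
$\lambda$ large, the left side of \eqref{eq:coeff} is therefore
$O(|\lambda|^{-3})$. So $U_\Lambda$ converges locally uniformly, and it equals
$\log|P_\Lambda(z)|+\sum_{\lambda\in\Lambda}V_G(z-\lambda)$. By Jensen's
formula, this is $G*\log|P_\Lambda|$.

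The Fourier transform of $\nabla K_G$ is a constant multiple of
$\xi\widehat G(\xi)/|\xi|^2$, which is integrable and supported in
$|\xi|\le c/4$. By Fourier inversion, $\partial_tK_G(z-\rho e^{it})$ extends
holomorphically in $t$. For $|\Im t|\le1$ it is bounded by
\[
 C\rho\,e^{(c/4)\rho\sinh1}\le C\rho\,e^{c\rho/2},
\]
uniformly in $z$. Shifting the contour of integration gives
$|k_j(z,\rho)|\le C\rho\,e^{c\rho/2-|j|}$ for $|j|>2$. Since $|M_j|\le M_0$, the
omitted terms are dominated by the convergent series
$C\sum_{\lambda}|\lambda|e^{-c|\lambda|/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Quadratic growth of $n_\Lambda$ is necessary, so we assume it. By Hadamard's
theorem, $\Lambda$ is a zero set exactly when $f=P_\Lambda e^{az+bz^2}$ belongs
to $\F$ for some $a,b\in\C$. Since $G$ is radial,
\[
 \log|f|\le G*\log|f|=U_\Lambda+\Re(az+bz^2).
\]
With $\sigma^2=\int|\zeta|^2G\,dA$, Jensen's inequality gives
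\[
 e^{2(G*\log|f|)(z)-|z|^2}
 \le e^{\sigma^2}\bigl(G*(|f|^2e^{-|\cdot|^2})\bigr)(z).
\]
By these two inequalities and Lemma~\ref{lem:trunc}, $\Lambda$ is a zero set if
and only if
\[
 \mathcal E:=\inf_{a,b\in\C}\int e^{2U^c_\Lambda+2\Re(az+bz^2)}\,d\gamma_0
 <\infty .
\]

It remains to identify $\log\mathcal E$ with the supremum in the theorem. This
is the duality argument of \cite[Theorem 2.1]{HM}, which uses only the
continuity of the potential; we recall it. For $R\ge1$, let $\mathcal E_R$ be the
infimum of the same integral over $|z|<R$. The integral over the unit disk tends
to infinity with $|a|+|b|$, as the first three Taylor coefficients of
$e^{az+bz^2}$ show. So the infimum is attained at some $(a_R,b_R)$. The
vanishing of the gradient there says that the normalized integrand is a measure
$\mu_R\in\mathcal P_2$. For $\mu\in\mathcal P_2$ supported in $|z|\le R$,
\[
 2\int U^c_\Lambda\,d\mu-\Ent(\mu\mid\gamma_0)
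 =\log\mathcal E_R-\Ent(\mu\mid\mu_R)\le\log\mathcal E_R,
\]
with equality for $\mu=\mu_R$. Thus the supremum equals
$\lim_R\log\mathcal E_R$, which is at most $\log\mathcal E$. If the limit is
finite, the pairs $(a_R,b_R)$ are bounded. Fatou's lemma along a convergent
subsequence then gives $\mathcal E\le\lim_R\mathcal E_R$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AO}
D.~Aadi and Y.~Omari,
\emph{Zero and uniqueness sets for Fock spaces},
arXiv:2207.10601.

\bibitem{Achieser}
N.~I.~Achieser,
\emph{Theory of Approximation},
Ungar, New York, 1956.

\bibitem{HM}
S.~Hou and P.~Ma,
\emph{On the zero sets of the Bargmann--Fock space},
arXiv:2609.37704.

\bibitem{HY}
S.~Hou and X.~Yang,
\emph{Uniqueness sequences in the Bargmann--Fock space},
arXiv:2611.34659.

\bibitem{Khab}
B.~N.~Khabibullin,
\emph{Zero (sub)sets for spaces of holomorphic functions and (sub)harmonic
minorants},
arXiv:math/0412359.

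\bibitem{LM}
Yu.~Lyubarskii and E.~Malinnikova,
\emph{On approximation of subharmonic functions},
J. Anal. Math. \textbf{83} (2001), 121--149.

\bibitem{Seip}
K.~Seip,
\emph{Density theorems for sampling and interpolation in the Bargmann--Fock
space I},
J. Reine Angew. Math. \textbf{429} (1992), 91--106.

\bibitem{SW}
K.~Seip and R.~Wallst\'en,
\emph{Density theorems for sampling and interpolation in the Bargmann--Fock
space II},
J. Reine Angew. Math. \textbf{429} (1992), 107--113.

\bibitem{Zhu}
K.~Zhu,
\emph{Maximal zero sequences for Fock spaces},
arXiv:1110.2247.

\end{thebibliography}

\end{document}
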